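# Short Proofs of Convergence in Self-Play and Best Response Against Stationary Opponents

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm showed that one learning algorithm, AWESOME, can meet two requirements in every finite repeated game while observing only actions: it learns a best response to eventually stationary opponents, and it converges to a Nash equilibrium in self-play. We give a shorter proof for the unmodified algorithm and every valid schedule. Optimality follows by taking limits in inequalities that the algorithm has already checked, and the self-play theorem follows from the best-response theorem. Self-play needs a mild condition on the first epoch that the original statement omits, and we determine exactly when it is needed. We also give a rule without restarts that meets both requirements. Its proof consists of one variance bound and a short deterministic argument.

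## 1. Introduction

An agent in a repeated game may face opponents who have stopped adapting, or opponents who learn just as it does. Bowling and Veloso (2002) proposed one requirement for each case:

- Against opponents who become stationary, the agent should come to play a best response.
- When all agents run the same algorithm, their strategies should converge to a Nash equilibrium.

Their algorithm WoLF-IGA meets both in games with two players and two actions. ReDVaLeR (Banerjee & Peng, 2004) covers larger games, but both algorithms observe the opponents' mixed strategies. AWESOME (Conitzer & Sandholm, 2003; 2007) meets both requirements in all finite games from observed actions alone, assuming that the game is known and that its copies compute the same equilibrium. Later algorithms pursued further goals, such as safety and optimality against opponents with bounded memory (Powers & Shoham, 2004; Chakraborty & Stone, 2010).

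The closest work to ours is the original analysis, which we cite in its 2003 version. It proves each requirement in two steps. First, every restart has a positive chance of being the last. Second, an algorithm that has stopped restarting cannot fail to converge. The second step introduces a gap and a tail estimate for each kind of failure, and it is run again for self-play.

In this paper we keep the first step, including Conitzer and Sandholm's Chebyshev product and their use of a lucky random action. We replace the second step by a passage to the limit, with no gaps and no further tail estimates. For self-play we only need to show that everyone becomes stationary, because the best-response theorem then applies to each player. This last deduction follows an observation of Bowling and Veloso (2002).

The main result of Conitzer and Sandholm is also an existence theorem: some algorithm meets both requirements. For that statement we give a separate and still shorter proof, which eliminates the first step as well. It uses a rule with no restarts, no equilibrium test and no monitoring of the agent's own actions.

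The rule keeps AWESOME's idea of falling back on a precomputed equilibrium. Its check for repeated profiles resembles the bounded-recall dynamics for pure equilibria of Hart and Mas-Colell (2006) and Jaggard et al. (2014). Tests that err only finitely often are classical (Cover, 1973), and Hines and Larson (2008) used them in repeated games. For learning by hypothesis testing, see also Foster and Young (2003).

Section 2 gives the model and Section 3 describes AWESOME. Sections 4 and 5 prove its two properties. Section 6, which depends only on Section 2, treats the rule without restarts. Sections 7 and 8 give conclusions and open questions.

## 2. Model and definitions

### 2.1. The stage game

There are $n$ players. Player $i$ has a finite action set $A_i$ and a utility function $u_i$, extended to mixed strategies by expectation. Put
$$|A|=\max_i|A_i|,\qquad K=\sum_i|A_i|,\qquad \mu_i=\max u_i-\min u_i,\qquad L_i=n|A|\mu_i .$$
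For profiles of strategies, $\|x-x'\|$ is the largest difference between corresponding action probabilities. We fix a Nash equilibrium $\pi^*$, common to all copies of a learning algorithm.

The *regret* of a strategy $y$ against an opponent profile $x_{-i}$ is
$$r_i(y,x_{-i})=\max_{a\in A_i}u_i(a,x_{-i})-u_i(y,x_{-i})\ \ge 0 .$$
It vanishes exactly when $y$ is a best response. It satisfies
$$|r_i(y,x_{-i})-r_i(y,x'_{-i})|\le L_i\|x_{-i}-x'_{-i}\|. \tag{1}$$
Indeed, $u_i(a,\cdot)-u_i(y,\cdot)$ is at most $\mu_i$ in absolute value. Replacing one opponent's strategy therefore changes its expectation by at most $\mu_i|A|\,\|x_{-i}-x'_{-i}\|$, and we can replace the opponents' strategies one at a time.

### 2.2. The repeated game

In each round, every player selects a strategy using past actions and private randomness. Actions are then drawn independently from these strategies and observed by all.

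Suppose some or all of the players hold a profile $x$ fixed for $N$ rounds, and let $h$ be the profile of their empirical action frequencies. Each of the at most $K$ coordinates of $h-x$ has mean zero and variance at most $1/(4N)$. Hence, conditionally on the past,
$$E\|h-x\|^2\le \frac{K}{4N},\qquad\text{and so}\qquad P(\|h-x\|>\eta)\le\frac{K}{4N\eta^2}. \tag{2}$$

**Definition 1.** *An algorithm* learns a best response *if, against any opponents, the following holds almost surely: if the opponents' profile is eventually constant, then the algorithm's strategy is eventually constant and is a best response to that profile. It* converges in self-play *if, when everyone uses it, the profile is almost surely eventually constant and equal to a Nash equilibrium.*

The time at which the opponents settle may be random, and so may their final profile. The next lemma removes this complication.

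**Lemma 1.** *To show that an algorithm learns a best response, it suffices to consider opponents who, after an arbitrary fixed history, play a fixed profile $\sigma$ from a fixed round $T$ on.*

**Proof:** Given any opponents and any $T$, modify them so that they repeat forever the profile they select in round $T$. Conditionally on everything up to that selection, we are in the special case. Use the same random draws for the original and modified processes. The two coincide on the event that the original opponents never change strategy after round $T$, so failure has probability zero on that event. Now take the union over $T$. ∎

## 3. The AWESOME algorithm

### 3.1. The algorithm

The algorithm takes a schedule $(e_t,s_t,N_t)_{t\ge0}$, written $(\epsilon_e^t,\epsilon_s^t,N^t)$ in the original. We call the period from one start or restart to the next a *run*. A run consists of epochs $t=0,1,\dots$, where epoch $t$ has $N_t$ rounds. Let $h^t$ be the empirical profile of all players in epoch $t$, including the learner $i$. The original pseudocode amounts to two phases.

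1. **Equilibrium phase.** Play $\pi_i^*$ until the end of the first epoch $\tau$ with $\|h^\tau-\pi^*\|>e_\tau$. Then draw an action $b\in A_i$ uniformly at random.
2. **Adaptation phase.** In each epoch $t>\tau$, play $b$. At the end of the epoch, start a new run if $t\ge\tau+2$ and $\|h^t-h^{t-1}\|>s_t$. Otherwise, if $r_i(b,h^t_{-i})>L_is_{t+1}$, replace $b$ by a pure best response to $h^t_{-i}$.

**Lemma 2.** *If $s_t\to0$ and AWESOME has only finitely many runs, then its strategy is eventually constant.*

**Proof:** This is clear if the last run stays in the equilibrium phase. Otherwise, a change of action between epochs $t-1$ and $t$ of the adaptation phase gives $\|h^t-h^{t-1}\|=1$. Once $s_t<1$, that would end the run. ∎

### 3.2. Valid schedules

**Definition 2 (Conitzer & Sandholm, 2003).** *A schedule is* valid *if $e_t$ and $s_t$ decrease to $0$, $N_t\to\infty$, and the products*
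$$\prod_{t\ge1}\Big(1-\frac{K}{N_ts_{t+1}^2}\Big)\qquad\text{and}\qquad\prod_{t\ge1}\Big(1-\frac{K}{N_te_t^2}\Big)$$
*are positive, with all factors positive.*

For example, $e_t=s_t=1/(t+3)$ and $N_t=K(t+4)^4$ is valid, since every factor is at least $1-(t+4)^{-2}$. For any valid schedule, positivity of the second product gives $\sum_t 1/(N_te_t^2)<\infty$, and hence $\sum_t1/N_t<\infty$.

## 4. AWESOME best-responds to opponents who become stationary

The following is Theorem 2 of Conitzer and Sandholm (2003).

**Theorem 1.** *AWESOME learns a best response under every valid schedule.*

**Proof:** By Lemma 1, assume that the opponents play $\sigma$ from round $T$ on. For each run, lay out all its epochs in advance as consecutive blocks of rounds. This defines $h^t_{-i}$ for every $t$, whether or not the run lasts that long. We may also draw the run's random action $b$ in advance.

*There is a last run.* For a run starting in round $T$ or later, $b$ and the $h^t_{-i}$ are independent of one another and of the past. By (2), with probability at least
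$$c=\frac1{|A|}\prod_{t\ge1}\Big(1-\frac{K}{N_ts_{t+1}^2}\Big)>0,$$
the action $b$ is a best response to $\sigma$ and $\|h^t_{-i}-\sigma\|\le s_{t+1}/2$ for all $t\ge1$. On this event, (1) gives $r_i(b,h^t_{-i})\le L_is_{t+1}$ for $t\ge1$, so $b$ is never replaced. Also $\|h^t_{-i}-h^{t-1}_{-i}\|\le s_t$ for $t\ge2$, so the run never ends. Thus the probability that $k$ such runs all end is at most $(1-c)^k$, and almost surely there is a last run.

*The last run is optimal.* For each fixed starting round, (2) and $\sum_t1/N_t<\infty$ give $E\sum_t\|h^t_{-i}-\sigma\|^2<\infty$, so $h^t_{-i}\to\sigma$ almost surely. There are countably many starting rounds, so this holds in the last run. By Lemma 2 the learner settles on a strategy $y$. According to the phase in which it settles, its own tests guarantee that for all large $t$,
$$y=\pi_i^*\ \text{ and }\ \|h^t_{-i}-\pi^*_{-i}\|\le e_t,\qquad\text{or}\qquad r_i(y,h^t_{-i})\le L_is_{t+1}.$$
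Let $t\to\infty$. The first alternative gives $(y,\sigma)=\pi^*$, and the second gives $r_i(y,\sigma)=0$. Either way, $y$ is a best response to $\sigma$. ∎

## 5. AWESOME reaches a Nash equilibrium in self-play

Let $q_t$ be the probability that the empirical profile of $N_t$ draws from $\pi^*$ lies within $e_t$ of $\pi^*$. By (2), $q_t\ge1-K/(4N_te_t^2)$, so validity gives $\prod_{t\ge1}q_t>0$.

Definition 2 places no condition on $N_0$, so we also assume $q_0>0$: passing the very first test must be possible. This holds, for instance, if the second product in Definition 2 starts at $t=0$. With this assumption made explicit, the following is Theorem 3 of Conitzer and Sandholm (2003).

**Theorem 2.** *AWESOME converges in self-play under every valid schedule with $q_0>0$.*

**Proof:** All players apply the same tests to the same $h^t$, so they change phase and restart together. Given the past, each run stays in the equilibrium phase forever with probability $\prod_{t\ge0}q_t>0$. Hence there is almost surely a last run. By Lemma 2, every player's strategy is eventually constant. By Theorem 1, applied to each player, each final strategy is a best response to the others. ∎

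The remaining schedules are easy to classify. Together with Theorem 2, the next statement proves the original self-play claim in every case in which it is true.

**Proposition 1.** *Under a valid schedule with $q_0=0$, AWESOME converges in self-play if and only if the game has a pure equilibrium.*

**Proof:** Every run enters the adaptation phase after epoch $0$. If there is a pure equilibrium, the players draw it with probability at least $|A|^{-n}$. All later regrets and distances are then zero, so the run never ends, and the proof of Theorem 2 applies. If there is none, the players use pure profiles in infinitely many rounds. Any limit of their strategies would be pure, and hence not an equilibrium. ∎

For a concrete failure, take matching pennies and the example schedule of Section 3.2, with $N_0$ changed to $1$. The schedule is still valid, but $\|h^0-\pi^*\|=1/2>e_0$ in every run.

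## 6. A rule without restarts has both properties

We now prove the existence theorem directly. Player $i$ keeps a list consisting of $\pi_i^*$ first, followed by its pure actions in a fixed order. Epoch $k=1,2,\dots$ has $k^4$ rounds and empirical profile $h^k$. The player uses $\pi_i^*$ in the first three epochs. At the end of each epoch $k\ge3$, it chooses its strategy for the next epoch as follows.

> If $\|h^k_{-i}-h^{k-1}_{-i}\|\le 1/k$ and $\|h^{k-1}_{-i}-h^{k-2}_{-i}\|\le1/k$, use the first $y$ on the list with $r_i(y,h^k_{-i})\le1/k$. Otherwise use $\pi_i^*$.

Such a $y$ exists because some pure action has zero regret.

**Theorem 3.** *In every finite game, this rule learns a best response and converges in self-play.*

**Proof:** By Lemma 1, it suffices to consider self-play and opponents who play $\sigma$ from round $T$ on. In both settings, from some fixed epoch on, the players hold one profile $x^k$ throughout epoch $k$, and $x^k$ lies in a fixed finite set.

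*The tests are eventually exact.* Summing (2) over those epochs gives
$$E\sum_k k^2\|h^k-x^k\|^2\le\sum_k\frac{K}{4k^2}<\infty,$$
so almost surely $\|h^k-x^k\|=o(1/k)$. By the triangle inequality and (1), each tested distance or regret is within $o(1/k)$ of the same quantity computed from the true profiles. That quantity takes only finitely many values. So for large $k$, the test is passed exactly when the true quantity is zero. From some epoch $k_0$ on, every learner therefore obeys
$$x_i^{k+1}=\begin{cases}\text{the first best response to }x^k_{-i}\text{ on its list}&\text{if }x_{-i}^{k-2}=x_{-i}^{k-1}=x_{-i}^{k},\\[2pt] \pi_i^*&\text{otherwise.}\end{cases}\tag{3}$$

*Stationary opponents.* By (3), the learner eventually plays its first best response to $\sigma$ forever.

*Self-play.* Since $\pi_i^*$ heads the list, both cases of (3) give
$$x^k_{-i}=\pi^*_{-i}\ \Longrightarrow\ x_i^{k+1}=\pi_i^*. \tag{4}$$
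If the profile is constant from epoch $k_0$ on, then by (3) everyone is best-responding, and the profile is an equilibrium. Otherwise some player $j$ changes strategy between epochs $k-1$ and $k$, for some $k>k_0$. By (3), every other player uses its part of $\pi^*$ in epochs $k+1$ and $k+2$. By (4), player $j$ uses $\pi_j^*$ in epoch $k+2$. Thus $x^{k+2}=\pi^*$, and by (4) the profile stays there. ∎

## 7. Conclusions

AWESOME's guarantees rest on the existence of a last run. The tests passed during that run become the best-response condition in the limit, and self-play reduces to the case of stationary opponents. If the aim is only to meet the two requirements, restarts can be dropped altogether. The statistical errors then stop after finitely many epochs, and any later change of strategy in self-play sends everyone to the precomputed equilibrium within two epochs.

## 8. Future research

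Neither proof gives a convergence rate. For the rule of Section 6, a rate would depend on the smallest nonzero distance or regret among the finitely many relevant profiles, and it would be useful to optimize the epoch lengths accordingly. A second question is whether an equally short argument can handle opponents whose strategies converge without ever becoming constant.
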